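\documentclass{amsart}
\usepackage{enumitem}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[The normal form theorem for Hardy operators]{A short proof of the normal form theorem for Hardy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} A short proof is given of Sinnamon's theorem that an abstract Hardy operator has the same norm as its normal form, and is compact exactly when its normal form is. The construction of transition operators is replaced by an application of the Hahn-Banach theorem to an isometry between two spaces of simple functions.

Compactness is transferred directly, without being characterized first. As a result, the equivalence is obtained from $L^p$ to $L^q$ for all $1<p\le\infty$ and $0<q<\infty$, and not only for $1<p\le q<\infty$.
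\end{abstract}

\maketitle

\section{Introduction: The Transition to Normal Form}

Partial sums of a sequence, integrals over initial segments of the line, and integrals over concentric balls in a metric space are all integrals over a nested family of sets. In \cite{S}, Sinnamon called an operator of this kind an \emph{abstract Hardy operator} and attached to it an operator on the half line, $\int_0^{b(x)}f(t)\,dt$ with $b$ non-increasing, called its \emph{normal form}. His main result, \cite[Theorem 2.4]{S}, is that the two have the same norm between Lebesgue spaces and that one is compact if and only if the other is. Thus a single family of unweighted inequalities contains the discrete, continuous and metric space theories of the weighted Hardy inequality.

The proof in \cite{S} has two parts. For the norm, positive linear transition operators are built in \cite[Theorems 4.6 and 5.2]{S} by defining premeasures on a semiring, extending them by Carath\'eodory's method, and taking Radon-Nikodym derivatives. For compactness, the compact normal form operators are characterized in \cite[Section 3.4]{S}, using the inequalities of Hardy and Bliss. This is combined with a factorization, \cite[Theorem 5.5]{S}, obtained from the method of retracts and the existence of measure-preserving transformations. The later work known to us rests on the same construction of transition operators. It is the starting point of Santacruz Hidalgo and Sinnamon in \cite{SS}, it underlies Santacruz Hidalgo's study of three-measure inequalities with $p=1$ in \cite{SH1}, and it is adapted to von Neumann algebras in \cite{SH2}.

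Our goal is to prove the theorem without transition operators, without a compactness criterion and without any Hardy inequality. Two observations make this possible. First, the norm of a linear combination of characteristic functions of nested sets depends only on the coefficients and on the measures of the sets. By duality, the image of the unit ball under an abstract Hardy operator then depends only on the measures of the sets as well, provided $p>1$. Second, when the operator is bounded and $q<\infty$, the rearrangement that produces $b$ preserves distances between functions in this image, as well as their norms.

The duality argument is the classical solution of the moment problem in $L^p$, which goes back to F.~Riesz \cite{R}. From \cite{S} we keep the intermediate operator $J_B$, its equimeasurability with the normal form on non-negative functions, and the use of characteristic functions as test functions. The image measure in Section \ref{S4} was used, for non-negative functions, in \cite[Section 3]{SH1}. No result of \cite{S,SS,SH1,SH2} is assumed.

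The theorem is stated in Section \ref{S2} and proved in Sections \ref{S3} and \ref{S4}. Section \ref{S5} is a supplement, not used in the proof, showing that the linear transition operators can also be recovered from the first observation.

\subsection{Notation and standard facts}

Lebesgue spaces consist of complex-valued functions, identified when they agree almost everywhere, and $1/p+1/p'=1$. Lebesgue measure on $(0,\infty)$ is denoted by $m$, and we write $L^p$ and $\|\cdot\|_p$ for $L^p_m$ and its norm or quasi-norm. If $\Lambda\ge0$ is $\mu$-measurable, its non-increasing rearrangement is $\Lambda^*(x)=\sup\{t>0:\mu\{\Lambda>t\}>x\}$, where $\sup\emptyset=0$. It maps $(0,\infty)$ to $[0,\infty]$ and satisfies
\begin{equation}\label{equi}
m\{\Lambda^*>t\}=\mu\{\Lambda>t\},\quad t>0.
\end{equation}

Besides elementary integration theory, we use two textbook facts.
\begin{enumerate}[label=\rm(\Alph*)]
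\item\label{HB} Let $\lambda$ be $\sigma$-finite and $1<p\le\infty$. A linear functional of norm at most one on a subspace of $L^{p'}_\lambda$ has the form $v\mapsto\int gv\,d\lambda$ for some $g$ with $\|g\|_{L^p_\lambda}\le1$.
\item\label{uniq} Two Borel measures on $(0,\infty]$ are equal if they have the same finite value on $(t,\infty]$ for each $t>0$.
\end{enumerate}
The first is the Hahn-Banach theorem together with the description of the dual of $L^{p'}_\lambda$. See \cite[Theorems 5.7 and 6.15]{F}. The second is a case of the uniqueness theorem for measures, \cite[Theorem 10.3]{B}.

\section{Three Hardy Operators}\label{S2}

Throughout, $(S,\Sigma,\lambda)$ and $(Y,\mu)$ are $\sigma$-finite measure spaces. The definitions in this section are those of \cite{S}.

\begin{definition} A map $B:Y\to\Sigma$ is a \emph{core map} if
\begin{enumerate}[label=\rm(\Roman*)]
\item\label{to} of any two sets $B(y)$ and $B(z)$, one contains the other;
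\item\label{me} $\lambda(E\cap B(y))$ is a $\mu$-measurable function of $y$ for each $E\in\Sigma$;
\item\label{se} countably many of the sets $B(y)$ cover all the others; and
\item\label{fi} each $B(y)$ has finite measure.
\end{enumerate}
\end{definition}

Fix a core map $B$, let $\Lambda(y)=\lambda(B(y))$ and let $b=\Lambda^*$, the rearrangement with respect to $\mu$. For non-negative measurable functions $g$ on $S$ and $f$ on $(0,\infty)$, set
\[
K_Bg(y)=\int_{B(y)}g\,d\lambda,\qquad J_Bf(y)=\int_0^{\Lambda(y)}f,\qquad H_bf(x)=\int_0^{b(x)}f.
\]
Here $K_B$ is the \emph{abstract Hardy operator} and $H_b$ is its \emph{normal form}. Property \ref{me} makes $\Lambda$, $K_Bg$ and $J_Bf$ measurable. We will have no need for \ref{se}.

For $1\le p\le\infty$ and $0<q\le\infty$ we consider
\[
K_B:L^p_\lambda\to L^q_\mu,\qquad J_B:L^p\to L^q_\mu,\qquad H_b:L^p\to L^q.
\]
The norms $\|K_B\|$, $\|J_B\|$ and $\|H_b\|$, finite or infinite, are suprema over the non-negative functions in the unit ball of the domain. An operator of finite norm is identified with its linear extension. Notice that, by \ref{fi}, the formulas for $K_Bg$ and $J_Bf$ always make sense for complex $g\in L^p_\lambda$ and $f\in L^p$. Since $|K_Bg|\le K_B|g|$ and $|J_Bf|\le J_B|f|$, the suprema defining $\|K_B\|$ and $\|J_B\|$ may be taken over the whole unit ball.

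\begin{theorem}\label{main} Let $B$ be a core map and $b=(\lambda\circ B)^*$.
\begin{enumerate}[label=(\roman*)]
\item\label{norm} If $1\le p\le\infty$ and $0<q\le\infty$, then $\|K_B\|=\|H_b\|$. In particular, $K_B$ is bounded if and only if $H_b$ is bounded.
\item\label{cpct} If $1<p\le\infty$ and $0<q<\infty$, then $K_B$ is compact if and only if $H_b$ is compact.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 2.4]{S}, where \ref{cpct} is stated for $1<p\le q<\infty$. We prove it by comparing $K_B$ with $J_B$, and then $J_B$ with $H_b$.

\section{Changing the Domain}\label{S3}

Let $V$ be the linear span of $\{\chi_{B(y)}:y\in Y\}$ and let $W$ be the linear span of $\{\chi_{(0,\Lambda(y))}:y\in Y\}$.

\begin{lemma}\label{iso} There is a linear bijection $U:V\to W$ such that $U\chi_{B(y)}=\chi_{(0,\Lambda(y))}$ for all $y\in Y$. It preserves non-negativity, and $\|Uv\|_r=\|v\|_{L^r_\lambda}$ for all $v\in V$ and $1\le r\le\infty$.
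\end{lemma}
\begin{proof} Consider two sums with the same coefficients,
\[
v=\sum_{k=1}^nc_k\chi_{B(y_k)}\quad\mbox{and}\quad w=\sum_{k=1}^nc_k\chi_{(0,\Lambda(y_k))}.
\]
By \ref{to}, the terms may be ordered so that the sets $B_k=B(y_k)$ increase with $k$. Put $B_0=\emptyset$ and $t_k=\lambda(B_k)$. The value of $v$ on $B_k\setminus B_{k-1}$ and the value of $w$ on $(t_{k-1},t_k)$ are both $c_k+\dots+c_n$, and both sets have measure $t_k-t_{k-1}$. Off these sets, $v$ and $w$ vanish almost everywhere. So $v$ and $w$ have the same norms, and if one is non-negative almost everywhere then so is the other. In particular, $v=0$ if and only if $w=0$, and therefore $Uv=w$ is a well-defined linear bijection.
\end{proof}

The next lemma takes the place of the transition operators.

\begin{lemma}\label{balls} If $1<p\le\infty$, then
\[
\{K_Bg:\|g\|_{L^p_\lambda}\le1\}=\{J_Bf:\|f\|_p\le1\}.
\]
\end{lemma}
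\begin{proof} Let $\|f\|_p\le1$. By H\"older's inequality and Lemma \ref{iso}, $v\mapsto\int_0^\infty f\,Uv$ is a linear functional of norm at most one on the subspace $V$ of $L^{p'}_\lambda$. By \ref{HB}, there is a $g$ with $\|g\|_{L^p_\lambda}\le1$ such that
\begin{equation}\label{pair}
\int_Sgv\,d\lambda=\int_0^\infty f\,Uv,\quad v\in V.
\end{equation}
With $v=\chi_{B(y)}$ this reads $K_Bg(y)=J_Bf(y)$. If instead we are given $g$ with $\|g\|_{L^p_\lambda}\le1$, we apply \ref{HB} to the functional $w\mapsto\int_Sg\,U^{-1}w\,d\lambda$ on the subspace $W$ of $L^{p'}$. This gives an $f$ with $\|f\|_p\le1$ for which (\ref{pair}) again holds.
\end{proof}

When $p=1$ both norms can be written down.

\begin{lemma}\label{one} If $p=1$ and $0<q\le\infty$, then $\|K_B\|=\|J_B\|=\|\chi_E\|_{L^q_\mu}$, where $E=\{y\in Y:\Lambda(y)>0\}$.
\end{lemma}
\begin{proof} Since $|K_Bg|\le\|g\|_{L^1_\lambda}\chi_E$ and $|J_Bf|\le\|f\|_1\chi_E$, neither norm exceeds $\|\chi_E\|_{L^q_\mu}$. For the reverse inequality we may suppose $E\ne\emptyset$. Choose $y_n\in E$ so that $t_n=\Lambda(y_n)$ is non-increasing and tends to $\inf_E\Lambda$. Then $g_n=\chi_{B(y_n)}/t_n$ and $f_n=\chi_{(0,t_n)}/t_n$ are unit vectors and, by \ref{to},
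\[
K_Bg_n=J_Bf_n=\min(1,\Lambda/t_n).
\]
These functions increase pointwise to $\chi_E$, so their $L^q_\mu$ norms tend to $\|\chi_E\|_{L^q_\mu}$.
\end{proof}

\section{Changing the Codomain}\label{S4}

To compare the norms of $J_B$ and $H_b$ we need only non-negative functions. To compare compactness we also need differences.

\begin{lemma}\label{codomain} Let $1\le p\le\infty$ and $0<q\le\infty$. Then
\begin{equation}\label{JH}
\|J_Bf\|_{L^q_\mu}=\|H_bf\|_q
\end{equation}
for all non-negative $f\in L^p$, and hence $\|J_B\|=\|H_b\|$. If this norm is finite and $q<\infty$, then (\ref{JH}) holds for all $f\in L^p$.
\end{lemma}
\begin{proof} Write $F(t)=\int_0^tf$, so that $J_Bf=F\circ\Lambda$ and $H_bf=F\circ b$. If $f\ge0$, then $F:[0,\infty]\to[0,\infty]$ is continuous and non-decreasing, with $F(0)=0$. So for each $s>0$, the set $\{F>s\}$ is either empty or equal to $(t,\infty]$ for some $t>0$. By (\ref{equi}), $\mu\{J_Bf>s\}=m\{H_bf>s\}$, and (\ref{JH}) follows.

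Now suppose $\|J_B\|<\infty$ and $q<\infty$. For each $t>0$, the function $J_B\chi_{(0,t)}$ is in $L^q_\mu$ and equals $t$ on $\{\Lambda>t\}$, so both sides of (\ref{equi}) are finite. By \ref{uniq},
\[
\mu\{\Lambda\in A\}=m\{b\in A\}\quad\mbox{for every Borel set }A\subseteq(0,\infty].
\]
Call this measure $\nu$. Taking $A=\{\infty\}$ shows that $b$ is finite almost everywhere, so for every $f\in L^p$ we have $H_bf=F\circ b$ almost everywhere. Since $F(0)=0$,
\[
\int_Y|F\circ\Lambda|^q\,d\mu=\int_{(0,\infty)}|F|^q\,d\nu=\int_0^\infty|F\circ b|^q,
\]
which is (\ref{JH}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] We have $\|K_B\|=\|J_B\|$, by Lemma \ref{balls} when $p>1$ and by Lemma \ref{one} when $p=1$. Lemma \ref{codomain} gives $\|J_B\|=\|H_b\|$. This proves \ref{norm}.

In \ref{cpct} we may suppose that the common norm is finite, since otherwise neither operator is compact. By Lemma \ref{balls}, $K_B$ and $J_B$ map their unit balls onto the same subset of $L^q_\mu$, so $K_B$ is compact if and only if $J_B$ is. Applying (\ref{JH}) to differences shows that, for any sequence $(f_n)$ in $L^p$, $(J_Bf_n)$ is Cauchy in $L^q_\mu$ if and only if $(H_bf_n)$ is Cauchy in $L^q$. Both spaces are complete, so $J_B$ is compact if and only if $H_b$ is.
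\end{proof}

\section{A Supplement: Linear Transition Operators}\label{S5}

Lemma \ref{balls} does not assert that the passage between $f$ and $g$ is linear, positive, or independent of $p$. Theorem \ref{main} does not require these properties, but they are useful for other purposes, such as the extension to rearrangement-invariant norms in \cite[Corollary 5.4]{S}. They are supplied by \cite[Theorem 5.2]{S}, which we now derive from Lemma \ref{iso} by working first with $p=2$. This reverses the order of \cite[Theorem 3.1]{SS}, where the action of a transition operator on characteristic functions is deduced after the operator has been constructed. The extension by monotone limits, below, is the standard one and is also used there.

\begin{proposition} There are positive linear maps $Q:L^1_\lambda+L^\infty_\lambda\to L^1+L^\infty$ and $R:L^1+L^\infty\to L^1_\lambda+L^\infty_\lambda$, which increase neither the $L^1$ norm nor the $L^\infty$ norm, such that $J_BQ=K_B$ and $K_BR=J_B$.
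\end{proposition}
\begin{proof} Let $P$ be the orthogonal projection of $L^2_\lambda$ onto the closure of $V$. Extend $U$ to an isometry of that closure into $L^2$, and set $Q=UP$. For $g\in L^2_\lambda$,
\[
J_BQg(y)=\langle UPg,U\chi_{B(y)}\rangle=\langle Pg,\chi_{B(y)}\rangle=\langle g,\chi_{B(y)}\rangle=K_Bg(y).
\]
Choose $v_n\in V$ converging to $Pg$, and let $P_n$ be the orthogonal projection onto the span of the finitely many $\chi_{B(y)}$ used to express $v_n$. The point of that span nearest to $Pg$ is $P_nPg=P_ng$, so $P_ng\to Pg$. Thus $UP_ng\to Qg$ in $L^2$ and, along a subsequence, almost everywhere.

In the notation of the proof of Lemma \ref{iso}, $P_n$ replaces $g$ by its average on each set $B_k\setminus B_{k-1}$ of positive measure, and by zero elsewhere. Therefore $UP_n$ is positive and increases neither the $L^1$ norm nor the $L^\infty$ norm. Passing to the limit, and using Fatou's lemma, we see that the same is true of $Q$ on $L^2_\lambda$.

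For a non-negative $g\in L^1_\lambda+L^\infty_\lambda$, choose non-negative $g_n\in L^2_\lambda$ increasing to $g$ and set $Qg=\sup_nQg_n$. If $h\in L^2_\lambda$ and $0\le h\le g$, then $\min(g_n,h)\to h$ in $L^2_\lambda$, so $Qh\le\sup_nQg_n$. Hence $Qg$ does not depend on the choice of $(g_n)$. It follows that this definition extends the earlier one and is additive and positively homogeneous. Monotone convergence preserves both norm estimates and the identity $J_BQg=K_Bg$. Finally, extend $Q$ by linearity. The norm estimates remain valid because positivity implies $|Qg|\le Q|g|$.

The same argument, with $W$ and $U^{-1}$ in place of $V$ and $U$, produces $R$.
\end{proof}

\end{document}
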